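\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exe}[teo]{Example}
\newtheorem{exes}[teo]{Examples}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\tor}{\dashrightarrow}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{On a problem of Gizatullin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gizatullin asked which automorphisms of a smooth quartic surface are induced by Cremona transformations of $\PP^3$. We study this question for all birational models of a K3 surface, of any degree and with any singularities, in all rationally connected threefolds.

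We prove that if an automorphism of positive entropy is induced by a birational map of the ambient threefold, then the Picard lattice contains an indefinite sublattice of rank two whose discriminant is bounded by an absolute constant. In Picard number two, outside finitely many lattices, an automorphism is therefore induced on some model if and only if its order is finite. We also show that for every $n\geq 2$ some automorphism of an $n$-fold is induced by no Cremona transformation of $\PP^{n+1}$. It is known that $\PP^{n+2}$ always suffices.

\medskip
\noindent{\sc Keywords.} Cremona transformations, K3 surfaces, invariant surfaces, adjoint linear systems, Sarkisov links.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are projective and defined over $\C$. Let $g$ be a birational self-map of a variety $Y$. An \emph{extension} of $g$ is a triple $(X,D,f)$, where $X$ is a normal variety, $D\subset X$ is a prime divisor birationally identified with $Y$, and $f:X\tor X$ is a birational map which sends $D$ to itself and induces $g$ on it. The extension is \emph{rationally connected} if $X$ is. The main example is $X=\PP^{n+1}$, where $f$ is a Cremona transformation and $D$ is any hypersurface birational to $Y$.

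\medskip

Every automorphism of a smooth plane cubic comes from a Cremona transformation \cite[Theorem 2.2]{Og2}. Gizatullin raised the corresponding problem for surfaces (see \cite{Og1}):

\smallskip

\emph{Which automorphisms of a smooth quartic $S\subset\PP^3$ are induced by Cremona transformations of $\PP^3$?}

\smallskip

Oguiso \cite{Og1,Og2} found automorphisms which are not induced, for any embedding of $S$ as a smooth quartic. For quartics of Picard number two, Paiva and Quedo \cite{PQ} excluded non-linear transformations when the discriminant exceeds $233$, and Araujo, Paiva and Zikas \cite{APZ} obtained the optimal bound $57$. Artebani, Garbagnati and Paiva \cite[Problem 2]{AGP} pose the problem for anticanonical K3 surfaces in arbitrary Fano threefolds. They study it mainly for threefolds of Picard number one, and observe that an automorphism may be induced in one threefold and not in another.

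In all these works the surface is a smooth anticanonical divisor. This leaves open the possibility that every automorphism of a K3 surface is induced by a Cremona transformation on a suitable singular model. We give an obstruction that depends neither on the model nor on the threefold.

\medskip

For a K3 surface $S$ and $u,v\in\pic(S)$, put $\delta(u,v)=(u\cdot v)^2-u^2v^2$, and let $\delta(S)$ be the least positive value of $\delta(u,v)$. If the Picard number $\rho(S)$ is two, $\delta(S)$ is the absolute value of the discriminant of $\pic(S)$. An automorphism has \emph{positive entropy} if its spectral radius on $\pic(S)$ is greater than $1$.

\begin{teo}\label{teo1}
There is an absolute constant $\Delta$ with the following property. If an automorphism of positive entropy of a K3 surface $S$ has a rationally connected extension, then $\delta(S)\leq\Delta$.
\end{teo}

\begin{cor}\label{cor1}
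Let $S$ be a K3 surface of Picard number two whose Picard lattice does not belong to a certain finite set. For $g\in\aut(S)$, the following are equivalent:
\begin{enumerate}
\item $g$ is induced by a Cremona transformation on some surface of $\PP^3$ birational to $S$;
\item $g$ has a rationally connected extension;
\item $g$ has finite order.
\end{enumerate}
\end{cor}

Here are some surfaces to which these statements apply. Recall that every even lattice of signature $(1,\rho-1)$ with $\rho\leq10$ is the Picard lattice of a K3 surface. For this and the other standard facts on K3 surfaces we refer to \cite{Huy}.

\begin{exes}\label{exes1}
a) Let $\pic(S)$ have the quadratic form $4(x^2+\ell xy+y^2)$, with $\ell\geq3$. No nonzero class has square $0$ or $\pm2$, so $S$ is a smooth quartic and $\aut(S)$ is infinite. Here $\delta(S)=4\ell^2-16$. For large $\ell$, no automorphism of infinite order has a rationally connected extension.

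b) Let $\pic(S)$ be obtained from an even lattice of signature $(1,\rho-1)$, $3\leq\rho\leq10$, by multiplying the form by $k\geq2$. The image of $\aut(S)$ has finite index in the orthogonal group, so there are automorphisms of positive entropy. Since $\delta(S)\geq k^2$, none of them has a rationally connected extension when $k$ is large.
\end{exes}

Singular models do give more extensions than smooth quartics.

\begin{exe}
Let $S$ be a very general anticanonical surface in the flag threefold $X\subset\PP^2\times\PP^2$. Its Picard lattice has the form $2(x^2+4xy+y^2)$, and the two double covers $S\to\PP^2$ give two involutions whose product $g$ has positive entropy \cite{Weh}. On the generic fibre of either projection $X\to\PP^2$, the surface has an equation $az^2+bz+c=0$, and $z\mapsto -z-b/a$ extends the involution. Since $X$ is rational and $S$ is not uniruled, $g$ is induced by a Cremona transformation on a surface of $\PP^3$. However, the lattice does not represent $4$, so $S$ is not isomorphic to a quartic.
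\end{exe}

Our proof does not give the value of $\Delta$. In the anticanonical setting of \cite{AGP} it gives an explicit bound, valid for all Fano threefolds at once.

\begin{teo}\label{teo2}
Let $X$ be a Fano threefold with Gorenstein canonical singularities, of any Picard number. Let $S\in|-K_X|$ be a smooth K3 surface with $\rho(S)=2$ and $\delta(S)>896$. Then every automorphism of $S$ induced by a birational self-map of $X$ has finite order.
\end{teo}

\medskip

The proof begins with the adjoint systems $|m(K_X+D)|$, on which $f$ acts. For invariant plane curves this technique is due to Castelnuovo; see \cite{Cas,BPV}. Positive entropy leaves two possibilities.

In the first, $D$ lies in a fibre of a fibration in surfaces of Kodaira dimension zero. We show that K3 fibrations on rationally connected threefolds are birationally bounded, using the Riemann--Roch formula and a theorem of Birkar, Di Cerbo and Svaldi \cite{BDS}.

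In the second, $D$ becomes anticanonical on a Mori fibre space, and we factor $f$ into the volume preserving links of Corti and Kaloghiros \cite{CK}. The idea that a Sarkisov link forces a sublattice of small discriminant comes from Takahashi \cite{Tak} and \cite{Og1,PQ,APZ}, where it is applied to a first link starting from $\PP^3$. Here the first Mori fibre space need not belong to a bounded family, so we follow a line of $\pic(S)_\Q$ along the whole factorization.

\medskip

By a theorem of Mella and Polastri \cite{MP}, every birational self-map of an $n$-fold is induced by a Cremona transformation of $\PP^{n+2}$. In the last section (Proposition \ref{procodim}) we prove that $n+2$ cannot be replaced by $n+1$ for any $n\geq2$.

\section{Adjoint systems}

We use the terminology and the basic results of the minimal model program as in \cite{KM}. Recall that a divisor contracted by a step of the program is uniruled.

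An extension $(X,D,f)$ amounts to an automorphism of the field $\C(X)$ which preserves the valuation $\ord_D$. We may therefore replace $X$ by any birational model on which $D$ remains a divisor, and we keep the same letters when we do so. We call the model \emph{smooth} if both $X$ and $D$ are smooth. On such a model put
\[R_m=H^0\big(X,m(K_X+D)\big).\]
This is a space of rational $m$-canonical forms. Let $\kappa$ be the Iitaka dimension of $K_X+D$.

The next two propositions are standard. For a curve on a rational surface and $m=1$, they correspond to \cite[Propositions 2.5 and 2.1]{BPV}.

\begin{pro}\label{proinv}
The spaces $R_m$ do not depend on the smooth model. In particular $f^*R_m=R_m$.
\end{pro}

\begin{proof}
The pair $(X,D)$ is purely log terminal and $K_X+D$ is Cartier, so its exceptional discrepancies are integers greater than $-1$. If $\mu:X'\to X$ is a birational morphism of smooth models, we thus have $K_{X'}+D'=\mu^*(K_X+D)+G$ with $G$ effective and exceptional. The two spaces of sections are then equal. Finally, any two smooth models are dominated by a third.
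\end{proof}

\begin{pro}\label{prores}
If $X$ is rationally connected of dimension at least $2$, the residue map $R_1\to H^0(D,K_D)$ is an isomorphism. It commutes with $f^*$ and $g^*$.
\end{pro}

\begin{proof}
We have $H^i(X,\calo_X)=0$ for $i>0$, so $H^0(X,K_X)=H^1(X,K_X)=0$ by duality. It remains to take cohomology in
\[0\to\calo_X(K_X)\to\calo_X(K_X+D)\to\calo_D(K_D)\to0.\qedhere\]
\end{proof}

From here to the end of Section \ref{secproof}, unless we say otherwise, $g$ is an automorphism of positive entropy of a K3 surface $S$, and $(X,D,f)$ is a rationally connected extension of $g$.

\begin{lem}\label{lemnef}
No nonzero nef class of $S$ is fixed by a nontrivial power of $g$. Consequently $g$ preserves no linear system of positive dimension, and no subfield of $\C(S)$ of transcendence degree one over $\C$.
\end{lem}

\begin{proof}
There are non-proportional real nef classes $\theta_\pm$ with $g^*\theta_\pm=\lambda^{\pm1}\theta_\pm$ and $\lambda>1$. A fixed class is orthogonal to both. If it is nef, it vanishes by the Hodge index theorem. The moving part of an invariant linear system would give such a class. So would the general fibre of an equivariant rational map onto a curve.
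\end{proof}

\begin{lem}\label{lemdeg}
Suppose that $X$ is $\Q$-factorial. Let $A$ be very ample on $X$, and let $A_k$ be the strict transform by $f^k$ of a general member of $|A|$. Then the sequence $A\cdot A_k\cdot D$ is unbounded.
\end{lem}

\begin{proof}
Take a resolution $\nu:\widetilde D\to D$, and let $\sigma:\widetilde D\to S$ be the contraction to the minimal model. The class $u=\sigma_*\nu^*A$ is nef and big. Let $C_k\subset\widetilde D$ be the strict transform by $g^k$ of the curve cut by a general member of $|A|$. Then $C_k$ is nef, $\sigma_*C_k=g^k_*u$, and $\nu^*A_k\geq C_k$.

Choose $l$ such that $l\nu^*A-\sigma^*u$ is linearly equivalent to an effective divisor. Then
\[u\cdot g^k_*u=\sigma^*u\cdot C_k\leq l\,\nu^*A\cdot C_k\leq l\,A\cdot A_k\cdot D.\]
Only finitely many integral nef classes have a given degree with respect to $u$. If the sequence were bounded, a power of $g$ would therefore fix $u$, contrary to Lemma \ref{lemnef}.
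\end{proof}

\begin{pro}\label{prokappa}
We have $\kappa=0$ or $\kappa=1$. If $\kappa=1$, there is a smooth model with a morphism $\pi:X\to\PP^1$ with connected fibres, such that $f$ permutes the general fibres, these have Kodaira dimension zero, and $D$ is contained in a fibre.
\end{pro}

\begin{proof}
Proposition \ref{prores} gives $\kappa\geq0$.

Suppose that $\kappa=3$. Write $m(K_X+D)\sim A+G$, with $A$ very ample and $G$ effective. A general member of $|A|$ is a component of the divisor of zeros of an element of $R_m$. By Proposition \ref{proinv}, so is $A_k$. Hence $A^2\cdot A_k\leq mA^2\cdot(K_X+D)$. If $lA-D$ is ample, then $A\cdot A_k\cdot D\leq lA^2\cdot A_k$ is bounded, which contradicts Lemma \ref{lemdeg}.

Suppose that $\kappa\in\{1,2\}$. Let $L\subset\C(X)$ be the field generated by the quotients of two elements of the same $R_m$. It is $f$-invariant, algebraically closed in $\C(X)$, and of transcendence degree $\kappa$.

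We claim that $\ord_D$ is not trivial on $L$. Otherwise $L$ embeds in $\C(S)$ by restriction to $D$. A basis $s_0,\dots,s_r$ of some $R_m$, with $r\geq1$, then gives a rational map $S\tor\PP^r$ with nondegenerate image, under which $g$ corresponds to a linear map. Lemma \ref{lemnef} excludes this.

It follows that the residue field of $\ord_D$ on $L$ has transcendence degree at most $\kappa-1$. Equality holds, because $\C(S)$ has transcendence degree at most $3-\kappa$ over it. This residue field is $g$-invariant, so Lemma \ref{lemnef} forces $\kappa=1$.

Since $X$ is rationally connected, $L=\C(\PP^1)$. Resolving the corresponding map gives $\pi$, and $D$ lies in a fibre by the claim. As $\pi$ is the Iitaka fibration of $K_X+D$, the divisor $(K_X+D)|_F=K_F$ has Iitaka dimension zero on a general fibre $F$.
\end{proof}

In both cases we shall use the following form of adjunction.

\begin{lem}\label{lemadj}
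Let $V$ be a $\Q$-factorial terminal threefold and $D\subset V$ a prime divisor birational to $S$. Let $G$ be an effective $\Q$-divisor, not containing $D$, such that $(K_V+D+G)|_D\equiv0$. Then $G$ is disjoint from $D$, the surface $D$ is normal, and $S$ is its minimal resolution. In particular we have a morphism $\nu:S\to V$.
\end{lem}

\begin{proof}
Let $\nu:\widetilde D\to D$ be the minimal resolution of the normalization. The singularities of $V$ are isolated. Hence $\nu^*(K_V+D)=K_{\widetilde D}+\Gamma$, where $\Gamma$ is effective and contains the strict transform of the conductor. Since $K_{\widetilde D}$ is effective and $K_{\widetilde D}+\Gamma+\nu^*G\equiv0$, all three terms vanish.

Thus $\widetilde D=S$, the divisor $G$ does not meet $D$, and $D$ is regular in codimension one. It is also Cohen--Macaulay \cite[Corollary 5.25]{KM}, hence normal.
\end{proof}

\section{Pencils of K3 surfaces}

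This section deals with the case $\kappa=1$. A set of varieties is \emph{bounded} if its members are fibres of one projective morphism of schemes of finite type.

\begin{lem}\label{lembound}
Let $\mathcal B$ be a bounded set of normal rationally connected threefolds. There is an integer $N$ such that every $V\in\mathcal B$ has the following properties.

{\rm a)} There are a very ample divisor $H$ with $H^3\leq N$, a resolution $\mu:\widetilde V\to V$, and a basis $A_1,\dots,A_s$ of $\pic(\widetilde V)_\Q$ made of very ample divisors, such that $|N\mu^*H-\sum A_i|\neq\emptyset$.

{\rm b)} If $V$ has rational singularities, $\pic(V)_\Q$ has a basis of very ample divisors $A_i$ with $(\sum A_i)^3\leq N$.
\end{lem}

\begin{proof}
For b), keep only the members with rational singularities. By Noetherian induction it is enough to consider a flat family over an irreducible base, in which the members of $\mathcal B$ are dense, and to treat the members over some dense open set.

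Choose the required data on the geometric generic fibre. After shrinking the base and passing to a finite \'etale cover, the data extend to the family. We may also assume that the family and its resolution are topologically locally trivial \cite{Ver}.

The only point left is that the $A_i$ remain a basis. The varieties which carry them satisfy $H^1(\calo)=H^2(\calo)=0$, so that $\pic_\Q=H^2(\,\cdot\,,\Q)$; by semicontinuity this holds on an open set of the base. The classes of the $A_i$ are flat sections of the local system of the groups $H^2$. They form a basis at a very general point, hence at every point.
\end{proof}

\begin{pro}\label{propencil}
There is an integer $M$ with the following property. Let $X$ be a rationally connected $\Q$-factorial terminal threefold. Let $\pi:X\to\PP^1$ be a morphism whose general fibre $F$ is a K3 surface, and suppose that $K_X\equiv-cF$ for some $c\in\Q$. Then:
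\begin{enumerate}
\item $1/M\leq c\leq1$, and $M$ times any Weil divisor of $X$ is Cartier;
\item $X$ is isomorphic in codimension one to a normal threefold $V$ with a very ample divisor $H$ such that $H^3\leq M$ and $H^2\cdot F_V\leq M$, where $F_V$ is the transform of $F$;
\item $\pic(X)_\Q$ is spanned by Weil divisors $H_1,\dots,H_s$ whose restrictions $h_i$ to $F$ are nef and big and satisfy $h_i\cdot h_j\leq M$.
\end{enumerate}
\end{pro}

\begin{proof}
(1) Since $X$ is terminal and uniruled, $K_X$ is not nef, so $c>0$. Let $r_1,r_2,\dots$ be the indices of the points in the basket of $X$. The Riemann--Roch formula \cite[\S10]{Rei} reads
\[24\,\chi(\calo_X)=-K_X\cdot c_2(X)+\sum\Big(r_i-\frac1{r_i}\Big).\]
The surface $F$ lies in the smooth locus of $X$ and has trivial normal bundle, so $F\cdot c_2(X)=c_2(F)=24$. As $\chi(\calo_X)=1$, we get
\begin{equation}\label{eqRR}
c=1-\frac1{24}\sum\Big(r_i-\frac1{r_i}\Big).
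\end{equation}
Thus $c\leq1$ and $r_i\leq24$ for all $i$. With $r=\operatorname{lcm}(1,\dots,24)$, the number $24rc$ is a positive integer and $rK_X$ is Cartier. At a terminal threefold point, the index of a $\Q$-Cartier Weil divisor divides that of $K_X$ \cite[Corollary 5.2]{Kaw}. This proves (1).

(2) We use \cite[Theorem 1.7]{BDS}: for fixed $\epsilon>0$, the rationally connected threefolds $X$ which carry an $\epsilon$-lc pair $(X,B)$ with $-(K_X+B)$ nef are, up to isomorphism in codimension one, members of a bounded set of normal varieties. Take $B=\frac c2(F_1+F_2)$, with $F_1,F_2$ general fibres, and $\epsilon=1/2$.

Let $V$ be the resulting model, and let $N,H,\mu,A_i$ be given by Lemma \ref{lembound}a). Adjunction on a general curve section of $V$ gives $-K_V\cdot H^2\leq2H^3+2$. Since $H^1(X,\calo_X)=0$, we have $-K_X\sim_\Q cF$, and so $-K_V\sim_\Q cF_V$. Hence $H^2\cdot F_V\leq(2N+2)/c$.

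(3) Put $A=\sum A_i$ and let $\widetilde F\subset\widetilde V$ be the transform of $F$. A fixed member of $|N\mu^*H-A|$ does not contain $\widetilde F$. Therefore
\[A^2\cdot\widetilde F\leq N\,\mu^*H\cdot A\cdot\widetilde F\leq N^2H^2\cdot F_V\leq e,\]
where $e$ is an absolute constant.

Let $H_i\subset X$ be the transform of a general member of $|A_i|$. The $H_i$ span $\pic(X)_\Q$, because every prime divisor of $X$ appears on $\widetilde V$. Take a resolution $\tau:F'\to\widetilde F$, and let $\sigma:F'\to F$ be the contraction to the minimal model. The transform of $|A_i|$ on $X$ has no base curve inside the general fibre $F$. Hence $h_i=\sigma_*\tau^*A_i$, and this class is nef and big.

Let $A'$ be one of the divisors $A_i$ or $A_i+A_j$ with $i\neq j$. Let $C\subset F'$ be the smooth curve cut by a general member of $|A'|$. It is birational to a curve of degree $C^2\leq e$, so its genus $p$ satisfies $2p\leq e^2$. Let $m_1,m_2,\dots$ be the multiplicities of $\sigma(C)$ at the points, possibly infinitely near, blown up by $\sigma$. Since $K_F=0$,
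\[\sum m_k=K_{F'}\cdot C\leq 2p\leq e^2,\qquad (\sigma_*C)^2=C^2+\sum m_k^2\leq e+e^4.\]
This bounds $h_i^2$ and $(h_i+h_j)^2$, hence $h_i\cdot h_j$.
\end{proof}

\begin{rem}
Every K3 fibration on a rationally connected threefold has a relative minimal model as in the proposition. These fibrations are thus birationally bounded; explicit families are studied in \cite{CP}. For pencils of curves of genus one on rational surfaces the analogous statement is false, since a Halphen pencil of index $m$ has $c=1/m$. The difference comes from the term $c_2(F)=24$ behind \eqref{eqRR}.
\end{rem}

\begin{pro}\label{prok1}
If $\kappa=1$, then $\delta(S)\leq M^6$.
\end{pro}

\begin{proof}
Take $\pi$ as in Proposition \ref{prokappa}, and replace $X$ by a $\Q$-factorial terminal minimal model over $\PP^1$. The divisor $D$ is not contracted, because it is not uniruled. The canonical class of a general fibre $F$ is now torsion, so $K_X$ is $\Q$-linearly equivalent to a divisor supported in fibres. Since $K_X$ is nef over $\PP^1$, Zariski's lemma gives $K_X\equiv-cF$.

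Write the fibre containing $D$ as $mD+G$, where $G$ does not contain $D$. Then $(K_X+D+\frac1mG)|_D\equiv0$. By Lemma \ref{lemadj} and the connectedness of the fibre, $G=0$. Thus $F\equiv mD$, and we have a morphism $\nu:S\to X$.

\smallskip

We first identify $F$. Let $U\subset S$ be a dense Zariski open set which is mapped isomorphically onto an open set of $D$ along which $X$ and $D$ are smooth. Let $T\subset H_2(S,\Q)$ be the orthogonal complement of $\pic(S)$. Its classes are orthogonal to all curves of $S\setminus U$. A basis of $T$ can therefore be represented by cycles in a relatively compact open subset $U'$ of $U$.

Near a point of $U$ we have $\pi=z^m$ in suitable local coordinates. Using a tubular retraction, we see that a nearby fibre $F$ contains an unramified cover of $U'$ of degree $m$. The preimages of our cycles span a subspace of $H_2(F,\Q)$ isometric to $T$ with its form multiplied by $m$.

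The signature of $T$ is $(2,20-\rho(S))$. Hence $p_g(F)>0$, and $F$ is a K3 surface or an abelian surface. If $F$ is abelian, then $22-\rho(S)\leq b_2(F)=6$. The Picard lattice of a K3 surface with $\rho\geq16$ contains a unimodular hyperbolic plane \cite[Chapter 14]{Huy}, so $\delta(S)=1$ in this case.

\smallskip

Suppose now that $F$ is a K3 surface, and let $H_i,h_i$ be as in Proposition \ref{propencil}. We claim that the $h_i$ are not all proportional.

Assume that they are, and take $A$, $A_k$ as in Lemma \ref{lemdeg}. The map $f^k$ restricts to an isomorphism between general fibres, since these are K3 surfaces. So $A_k|_F$ is ample and has the same square as $A|_F$. The two classes are proportional, hence equal. Then
\[A\cdot A_k\cdot D=\tfrac1m\,A\cdot A_k\cdot F=\tfrac1m\,A^2\cdot F\]
for all $k$, which contradicts Lemma \ref{lemdeg}.

We may thus assume that $h_1,h_2$ are not proportional. By the Hodge index theorem, $0<\delta(h_1,h_2)\leq M^2$. The classes $u_i=\nu^*(MH_i)$ lie in $\pic(S)$ and satisfy $u_i\cdot u_j=M^2(h_i\cdot h_j)/m$. Therefore $0<\delta(u_1,u_2)\leq M^6$.
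\end{proof}

\section{Proof of the theorems}\label{secproof}

It remains to treat the case $\kappa=0$, which we assume until the end of the proof of Theorem \ref{teo1}. By Proposition \ref{prores}, $R_1$ is spanned by one $3$-form $\omega$. By Proposition \ref{proinv}, $f^*\omega\in\C\omega$, and $\ord_E\omega\geq0$ for every divisorial valuation $E$ other than $D$.

We call a $\Q$-factorial terminal model of $X$ \emph{anticanonical} if $\dv\omega=-D$ on it. On such a model the discrepancies of the pair $(X,D)$ are the numbers $\ord_E\omega$. So the pair is log canonical, and $f$ is volume preserving in the sense of \cite{CK}. Lemma \ref{lemadj} gives a morphism $\nu$ from $S$ to each anticanonical model.

\begin{lem}
There is an anticanonical model with a Mori fibration $X\to Z$.
\end{lem}

\begin{proof}
Run the minimal model program for $K_X+D$ on a smooth model. It does not contract $D$, and it ends with a $\Q$-factorial model $X_1$ on which $K_{X_1}+D$ is nef. By log abundance for threefolds \cite{KMM}, $K_{X_1}+D\sim_\Q0$. The effective divisor $\dv\omega+D$ is therefore zero.

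For every exceptional divisor $E$ over $X_1$ we have $a(E,X_1)\geq\ord_E\omega\geq0$. So $X_1$ is canonical, and a crepant $\Q$-factorial terminalization of $X_1$ is an anticanonical model. Now run the minimal model program for its canonical divisor. The equality $\dv\omega=-D$ persists. The program ends with a Mori fibration because $X$ is uniruled.
\end{proof}

Let $X\to Z$ be such a fibration. If $Z$ is a surface, the general fibre is a conic and meets $D$ in two points. So $S\to Z$ has degree two, and defines an involution $\iota\in\aut(S)$.

\begin{lem}\label{lemline}
There is an absolute constant $\Delta_0$ such that, if $\delta(S)>\Delta_0$, every anticanonical Mori fibration $X\to Z$ has the following properties: $Z$ is not a curve, and if $Z$ is a surface then $\pic(S)^\iota$ has rank one. For $\rho(S)=2$ one can take $\Delta_0=81$.
\end{lem}

\begin{proof}
Suppose that $Z$ is a curve. The general fibre $F$ is a smooth del Pezzo surface. Put $u=\nu^*F$. The divisor $-K_X$ is Cartier outside finitely many fibres, and its pull-back there extends to a class $v\in\pic(S)$. We have $u^2=0$ and $u\cdot v=K_F^2\in\{1,\dots,9\}$. Hence $\delta(S)\leq81$.

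Suppose that $Z$ is a surface. It is rational, so $\iota$ is antisymplectic and $\pic(S)^\iota=H^2(S,\Z)^\iota$. This lattice is $2$-elementary of signature $(1,t-1)$, with $t\leq20$. Its discriminant has absolute value at most $2^t$, so it belongs to a finite list. If $t\geq2$, this bounds $\delta(S)$; for $t=2$ the bound is $4$.
\end{proof}

Assume from now on that $\delta(S)>\Delta_0$. To each anticanonical Mori fibration we attach a line $\Lambda(X/Z)\subset\pic(S)_\Q$:
\[\Lambda(X/Z)=\Q\,\nu^*K_X\ \text{ if $Z$ is a point},\qquad \Lambda(X/Z)=\pic(S)^\iota_\Q\ \text{ if $Z$ is a surface}.\]
In the first case it is spanned by the pull-back of an ample divisor of $X$, and in the second by the pull-back of an ample divisor of $Z$. In both cases it contains a nef and big class.

By \cite[Theorem 1]{CK}, a volume preserving birational map between Mori fibred Calabi--Yau pairs is a composition of volume preserving Sarkisov links. All the threefolds in the links are $\Q$-factorial and terminal, and they carry crepant effective boundaries. In our situation this means that they are anticanonical models.

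Apply this to $f$, and transport the identification of $D$ with $S$ along the chain. The line attached to the last fibration is then $g^*\Lambda(X/Z)$. It differs from $\Lambda(X/Z)$ by Lemma \ref{lemnef}. Hence one of the links, say from $X'\to Z'$ to $X''\to Z''$, satisfies
\begin{equation}\label{eqchange}
\Lambda(X'/Z')\neq\Lambda(X''/Z'').
\end{equation}

This link takes place over a base $R$, to which $Z'$ and $Z''$ map with connected fibres. If $R$ were a surface, these two maps would be birational and the two involutions of $S$ would coincide, contrary to \eqref{eqchange}. If $R$ were a curve, $Z'$ would be a surface. The fibre of $S\to R$ would then be a nonzero isotropic class in $\Lambda(X'/Z')$, which is impossible. So $R$ is a point.

The link is therefore a sequence of flips, flops and inverse flips
\[T_0\tor T_1\tor\cdots\tor T_k\qquad(k\geq0)\]
between anticanonical models of Picard number two. Each $T_j$ has two extremal contractions $Y_j\leftarrow T_j\to Y_{j+1}$, and $T_{j-1}\tor T_j$ takes place over $Y_j$. The contraction $T_0\to Y_0$ is $K$-negative: it is a divisorial contraction onto $X'$ if $Z'$ is a point, and it is $X'\to Z'$ otherwise. The same description holds for $T_k\to Y_{k+1}$.

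\begin{lem}\label{lemlink}
Some $T_j$ has nef and big anticanonical class, and all the $T_j$ belong to a bounded set which does not depend on $S$. For some $j$, the map $\nu^*:\pic(T_j)_\Q\to\pic(S)_\Q$ is injective.
\end{lem}

\begin{proof}
Let $j$ be the first index such that $K_{T_j}$ is non-positive on the curves contracted by $T_j\to Y_{j+1}$. Then $K_{T_j}$ is negative on those contracted by $T_j\to Y_j$, either because $j=0$ or because the previous step is an inverse flip. So $-K_{T_j}$ is ample, or is the pull-back of an ample class by a flopping contraction. In both cases it is semiample and big.

Choose $B\sim_\Q-K_{T_j}$ general, so that $(T_j,B)$ is $\frac12$-lc. The transform $B_i$ of $B$ on $T_i$ is big and $K_{T_i}+B_i\sim_\Q0$. The pairs $(T_i,B_i)$ are crepant to one another, so they are all $\frac12$-lc. By \cite[Corollary 1.2]{Bir}, the varieties of given dimension which carry an $\epsilon$-lc pair $(T,B)$, with $B$ big and $K_T+B\sim_\Q0$, form a bounded set.

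Let $\Lambda_j\subset\pic(S)_\Q$ be the line spanned by the pull-back of an ample divisor of $Y_j$. By \eqref{eqchange}, $\Lambda_0\neq\Lambda_{k+1}$. So $\Lambda_j\neq\Lambda_{j+1}$ for some $j$, and both lines lie in $\nu^*\pic(T_j)_\Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo1}]
By Propositions \ref{prokappa} and \ref{prok1}, we may assume that $\kappa=0$ and $\delta(S)>\Delta_0$. Take $T=T_j$ such that $\nu^*$ is injective. Lemmas \ref{lemlink} and \ref{lembound}b) give independent very ample divisors $A_1,A_2$ on $T$ with $(A_1+A_2)^3\leq N$, where $N$ is an absolute constant.

The classes $u_i=\nu^*A_i$ are nef, big and independent. For general members, $A_1\cap A_2$ is a smooth connected curve in the smooth locus of $T$. Adjunction on it gives
\[u_1\cdot u_2=-K_T\cdot A_1\cdot A_2\leq(A_1+A_2)\cdot A_1\cdot A_2+2\leq N+2.\]
Hence $0<\delta(u_1,u_2)\leq(N+2)^2$. The theorem holds with $\Delta=\max\{M^6,\Delta_0,(N+2)^2\}$.
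\end{proof}

Suppose now that $\rho(S)=2$. The kernel of $\aut(S)\to O(\pic(S))$ is finite, and an isometry of infinite order of a lattice of signature $(1,1)$ has spectral radius greater than $1$. So every automorphism of infinite order has positive entropy. If there is one, $\pic(S)$ has no nonzero class of square $0$ or $-2$ (see \cite[Section 1]{APZ}). Every nonzero effective divisor of $S$ then has square at least $2$, and a birational morphism from $S$ contracts no curve.

\begin{proof}[Proof of Corollary \ref{cor1}]
There are finitely many lattices of rank two whose discriminant has absolute value at most $\Delta$. Outside this set, (2) implies (3) by Theorem \ref{teo1}. Clearly (1) implies (2).

Suppose that $g$ has finite order, and let $L\subset\C(S)$ be its fixed field. By Kummer theory, $\C(S)=L(w)$ with $g^*w=\zeta w$ for a root of unity $\zeta$. Let $x,y$ be a transcendence basis of $L$. The $\C(x,y)$-vector space $wL$ generates the field $\C(S)$, and there are only finitely many fields between $\C(x,y)$ and $\C(S)$. So some $z\in wL$ is a primitive element. The map $(x,y,z)$ is birational onto a surface of $\PP^3$, on which $g$ is induced by $(x,y,z)\mapsto(x,y,\zeta z)$. Thus (3) implies (1).
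\end{proof}

\begin{proof}[Proof of Theorem \ref{teo2}]
Suppose that an automorphism $g$ of infinite order is induced. The threefold $X$ is rationally connected \cite{Zha}, and it is smooth along the smooth Cartier divisor $S$. On a resolution, $K+S$ is linearly equivalent to an effective exceptional divisor, so $\kappa=0$. Since $\delta(S)>81$, we obtain a link as above.

Each anticanonical model $V$ is Gorenstein. Indeed $D\simeq S$ by Lemma \ref{lemadj}. A point of index $r>1$ would lie on $D\sim-K_V$. On the local index one cover, the preimage of $D$ would be a Cartier divisor in a Cohen--Macaulay threefold, so it would remain connected after removing the point. It would also be an unramified cover of degree $r$ of a punctured ball in $\C^2$, which is absurd.

A curve contracted by one of the small contractions of the link cannot lie in $D$, so its intersection with $D\sim-K$ is non-negative. This holds on both sides of each step. Hence all the steps are flops, and the flopping curves do not meet $D$. The spaces $\nu^*\pic(T_j)_\Q$ are therefore all equal. By Lemma \ref{lemlink} and its proof, $\nu^*$ is injective for $T=T_0$, and $-K_T$ is nef and big. Put $u=-\nu^*K_T$; then $u^2\geq2$.

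Suppose that $Y_0$ is a surface. The map $S\to Y_0$ is finite of degree two, so $Y_0=S/\iota$. This is a smooth rational surface of Picard number one, that is, $\PP^2$. Let $\Sigma\subset T$ be the preimage of a general line, and put $v=\nu^*\Sigma$. As $\Sigma$ is a smooth conic bundle over $\PP^1$, adjunction gives
\[u\cdot v=K_T^2\cdot\Sigma=K_\Sigma^2+4\leq12.\]
Hence $0<\delta(u,v)\leq144$.

Suppose that $\mu:T\to Y_0$ contracts a divisor $E$. The contracted curves meet $D$, so $v=\nu^*E$ is effective and nonzero. No curve of $S$ is contracted, so $\mu(E)$ is a curve. Consequently $K_T=\mu^*K_{Y_0}+E$; in particular $E$ is Cartier, and $v^2\geq2$. The Gorenstein terminal Fano threefold $Y_0$ deforms to a smooth one \cite{Nam}, so
\[(u+v)^2=(-K_{Y_0})^3\leq64.\]
It follows that $u\cdot v\leq30$ and $0<\delta(u,v)\leq30^2-4=896$.

Both cases contradict $\delta(S)>896$.
\end{proof}

\section{Final remarks}

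Two birational embeddings of an $n$-fold in $\PP^{n+2}$ differ by a Cremona transformation \cite{MP}. Applied to $\varphi$ and $\varphi\circ g$, this shows that every birational self-map $g$ is induced in codimension two. For curves, codimension one is enough. Indeed the argument of Corollary \ref{cor1} treats automorphisms of finite order, and the remaining ones live on a line or on a smooth cubic. We now show that this is special to curves.

\begin{pro}\label{procodim}
Let $n\geq2$, and let $W\subset\PP^n$ be a smooth hypersurface whose degree $d$ is sufficiently large in terms of $n$. Let $E$ be an elliptic curve without complex multiplication, and $a\in E$ a point of infinite order. Then the automorphism $g(x,w)=(x+a,w)$ of $E\times W$ has no rationally connected extension. In particular, it is induced by no Cremona transformation of $\PP^{n+1}$.
\end{pro}

\begin{rem}
The condition in Theorem \ref{teo1} is a necessary one. We do not determine which automorphisms extend when $\delta(S)\leq\Delta$. Nor do we treat the automorphisms of infinite order and zero entropy, which exist only for $\rho(S)\geq3$.
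\end{rem}

The case $\kappa=1$ of the proof, which has no counterpart for smooth quartics, does occur.

\begin{exe}
Let $S$ be the Kummer surface of $(\C/\Z[i])^2$. Multiplication by $i$, and translation by a point of order two fixed by $i$, generate a group $G\simeq(\Z/2)^2$ of automorphisms of $S$. Let $G$ act faithfully on $\PP^1$, and put $X=(S\times\PP^1)/G$. This threefold is fibred in conics over the rational surface $S/G$, so it is rationally connected.

A hyperbolic matrix of ${\rm SL}(2,\Z)$ congruent to the identity modulo $2$ gives an automorphism $g$ of positive entropy which commutes with $G$. If $D$ is the image of a general $S\times\{t\}$, then $g\times\mathrm{id}$ defines an extension. The quotient map is \'etale in codimension one, $X$ has canonical singularities, and $K_X+D$ pulls back to the sum of two fibres of $S\times\PP^1\to\PP^1$. Hence $\kappa=1$.
\end{exe}

\begin{proof}[Proof of Proposition \ref{procodim}]
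Let $(X,D,f)$ be a smooth model of a rationally connected extension. We assume $d\geq n+2$, so that $K_W$ is very ample. By Proposition \ref{prores},
\[R_1\simeq H^0(E,K_E)\otimes H^0(W,K_W),\]
and $f$ acts trivially on this space. The quotients of nonzero elements of $R_1$ are units along $D$, and their restrictions to $D$ generate $\C(W)$. Let $L_0$ be the field generated by these quotients, and $L$ its algebraic closure in $\C(X)$. Replacing $f$ by a power, we may assume that it fixes $L$ pointwise.

Since $f$ has infinite order, $L$ has transcendence degree at most $n$. The valuation $\ord_D$ is not trivial on $L_0$, for otherwise $X$ would dominate $W$. Its residue field on $L$ contains $\C(W)$, which has transcendence degree $n-1$ and is algebraically closed in $\C(D)$. Hence $L$ has transcendence degree $n$, and this residue field is exactly $\C(W)$.

We can therefore choose a morphism $\pi:X\to B$ of smooth varieties, with $\C(B)=L$, such that $W'=\pi(D)$ is a divisor and $D\to W'$ is birational to $E\times W\to W$.

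The generic fibre of $\pi$ is a curve with an automorphism of infinite order, so its genus is at most one. Over the generic point of $W'$ the fibre has a component of geometric genus one. So the genus is one, and by Kodaira's classification the minimal model of this fibre is a multiple of a smooth curve. The fibration thus has potentially good reduction along $W'$, with special fibre isogenous to $E$. It follows that the modular function $j\in\C(B)$ is constant on $W'$, equal to $j(E')$ for a complex elliptic curve $E'$ isogenous to $E$.

\smallskip

Suppose first that $j$ is constant. The Jacobian of the generic fibre is a quadratic twist of $E'$, and $X$ dominates its total space. The twist is not trivial, because $X$ cannot dominate $E'$. Let $\widetilde B\to B$ be the corresponding double cover. A power of $f$ is the translation by a point of infinite order of the Jacobian. This point is a non-constant anti-invariant map $\widetilde B\tor E'$. The total space $(\widetilde B\times E')/\pm1$ then dominates the Kummer surface $(E'\times E')/\pm1$. This is impossible, since $X$ is rationally connected.

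\smallskip

Suppose now that $j$ is not constant. Let $X_0$ be our present model of $X$. By flattening and resolution, we may modify $X$ and $B$ so that $j:B\to\PP^1$ is a morphism, and so that every divisor of $X$ whose image in $B$ has codimension at least two is exceptional over $X_0$. Let $J$ be a general fibre of $j$. The canonical bundle formula \cite[Theorem 2.9]{Fuj} gives
\[K_X\sim_\Q\pi^*\Big(K_B+\tfrac1{12}J\Big)+G,\]
where the components of $G$ with negative coefficient are exceptional over $X_0$. A general very free rational curve of $X_0$ lifts to a curve $C\subset X$ which meets no divisor exceptional over $X_0$. Then $K_X\cdot C<0\leq G\cdot C$. As these curves cover $X$, the divisor $K_B+\frac1{12}J$ is not pseudo-effective.

By \cite[Corollary 1.3.3]{BCHM}, a minimal model program for $(B,\frac1{12}J)$ ends with a Mori fibration $B'\to Z$. We keep the letters $J$ and $W'$ for the transforms on $B'$. The pair $(B',\frac1{12}J)$ is $\frac{11}{12}$-lc. Since $W'$ is not uniruled, it is not contracted. For the same reason it dominates $Z$: otherwise it would be a union of fibres, and these are covered by rational curves.

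Let $\Phi$ be a general fibre of $B'\to Z$, and $k$ its dimension. It is an $\frac{11}{12}$-lc Fano variety. By \cite[Theorem 1.1]{Bir} it has a very ample divisor $A$ with $-K_\Phi\cdot A^{k-1}\leq N$, where $N$ depends only on $n$. The divisor $W'$ is a component of a divisor linearly equivalent to $J$, and $-(K_\Phi+\frac1{12}J|_\Phi)$ is ample. Hence
\[W'|_\Phi\cdot A^{k-1}\leq12N.\]
If $k\geq2$, the linear sections of $W'\cap\Phi$ cover $W'$ by curves of degree at most $12N$. If $k=1$, then $W'\to Z$ has degree at most $12N$, and $Z$ is rationally connected of positive dimension; we take preimages of rational curves. In both cases $W$ is covered by curves of gonality at most $12N$.

On the other hand, by \cite[Theorem A]{BDELU}, the curves of a covering family of a smooth hypersurface of dimension $n-1$ and degree $d\geq n+1$ have gonality at least $d-n+1$. This is a contradiction for $d\geq12N+n$.
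\end{proof}

\end{document}
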